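\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bG{\mathbf{G}}\def\bH{\mathbf{H}}
\def\bI{\mathbf{I}}\def\bQ{\mathbf{Q}}\def\bR{\mathbf{R}}\def\bU{\mathbf{U}}
\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}\def\bZ{\mathbf{Z}}
\def\be{\mathbf{e}}\def\bg{\mathbf{g}}\def\bh{\mathbf{h}}\def\bn{\mathbf{n}}
\def\br{\mathbf{r}}\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}
\def\bgam{\boldsymbol{\gamma}}\def\bxi{\boldsymbol{\xi}}\def\bmu{\boldsymbol{\mu}}
\def\cA{\mathcal{A}}\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\RB{\mathcal{R}_{\rm BC}}\def\RM{\mathcal{R}_{\rm MAC}}
\def\aB{\alpha_{\rm BC}}\def\aM{\alpha_{\rm MAC}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{Remark}{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1:} }{\hfill$\blacksquare$\par\medskip}

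\begin{document}
\title{On the Exact Gap of Gaussian MIMO BC-MAC Duality Under Multiple Transmit Covariance Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Zhang, Liang, Xin and Poor proved that a Gaussian multiple-input multiple-output (MIMO) broadcast channel (BC) with one linear transmit covariance constraint has the same signal-to-interference-plus-noise ratio (SINR) region as a dual multiple access channel (MAC). With several constraints, they obtained SINR duality only for single-antenna users. This paper settles the multi-antenna case for every convex constraint set. The duality holds up to an explicit factor $\kappa$, which measures the distance of the set from a single linear constraint. Under dirty paper coding, this factor is the best possible for every constraint set, already with two antennas per user. Hence the duality is exact for all channels only when the constraint is a single linear one, and the worst factor for $m$ linear constraints and $N_t$ transmit antennas is exactly $\min(m,N_t)$. For rates, we show that the gap disappears, without time sharing, once the $K$ messages may be split into $2K-1$ freely ordered layers. Finally, the MIMO SINR balancing problem that the same authors left open is shown to be NP-hard, even to approximate.
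\end{abstract}

\section{Introduction}

A base station (BS) with several antennas that serves several multi-antenna users forms a Gaussian multiple-input multiple-output (MIMO) broadcast channel (BC). Its design problems are non-convex, and the standard way to treat them is to pass to a dual multiple access channel (MAC). The available duality results are of two kinds:

\begin{enumerate}
\item {\it Duality Under One Linear Constraint (\cite{RLT,VJG,VT,Zhang}):}\\
If the transmit covariance matrix $\bQ$ is subject to $\tr(\bQ\bA)\le P$, then the BC has the same signal-to-interference-plus-noise ratio (SINR) region and the same capacity region as a dual MAC with noise covariance matrix $\bA$.
\item {\it Duality Under Multiple Constraints (\cite{Yu,YuLan,Zhang}):}\\
Each nonnegative combination of the constraints defines a dual MAC, and one takes the least favorable combination. This is exact for weighted sum rates, and for SINRs when every user has one antenna.
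\end{enumerate}

Duality of the first kind originates in the sum power results of \cite{RLT,VJG,VT}. Zhang {\it et al.} \cite{Zhang} established it for a general linear constraint, and Liu {\it et al.} \cite{Liu1} treat interference networks. Duality of the second kind was developed by Yu \cite{Yu}, by Yu and Lan \cite{YuLan}, and in \cite{Zhang}. Later work compares the two derivations \cite{Huh}, extends the approach to networks and to conic constraints \cite{Liu2,Dotzler}, and rederives the sum capacity duality by fractional programming \cite{Shen}. The exactness results rest on convexity, either of the capacity region \cite{WSS} or of the SINR constraints of single-antenna users \cite{WES}.

Neither source of convexity is available for the SINR region of multi-antenna users. For this reason the multiple-constraint SINR results of \cite[Sec.~V]{Zhang} exclude such users, and MIMO SINR balancing is described as open in \cite[Sec.~III]{Zhang} even for one constraint. Some gap is to be expected. For a single stream, the dual problem is the semidefinite relaxation of maximizing a quadratic form over $m$ ellipsoids, which can be inexact but loses only a factor $O(\log m)$ \cite{NRT}. To our knowledge, the multiuser gap has not been determined, even for per-antenna constraints.

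\subsection{Overview of the Main Results}

To each convex constraint set $\cS$ we attach a number $\kappa(\cS)\ge1$, which for linear constraints is the value of a small semidefinite program. Let $\aB$ be the optimal balanced SINR of the BC, and let $\aM$ be that of the least favorable dual MAC. Our main result, Proposition~\ref{thm:main}, is that under dirty paper coding (DPC) in a prescribed order,
\[
\sup_{\text{channels, targets}}\ \frac{\aM}{\aB}=\kappa(\cS)
\]
for every $\cS$ and every number $N_r\ge2$ of receive antennas. The case $\kappa=1$ is the duality of \cite[Prop.~1]{Zhang}. The upper bound follows quickly from that case. The main work is the lower bound, for which we build a BC that forces its transmit covariance matrix to dominate one of finitely many prescribed rank-one matrices.

Three further results complete the picture. First, under any convex constraint, every point of the capacity region is achieved by one DPC scheme with at most $2K-1$ layers and no time sharing. Second, SINR balancing is NP-hard to approximate under a single sum power constraint. Third, the upper bound also holds for linear precoding, where the factor $\min(m,N_t)$ for $m$ constraints and $N_t$ transmit antennas is again optimal if $N_r\ge\min(m,N_t)$. For linear precoding we do not determine the optimal factor of every individual set $\cS$.

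\subsection{Organization and Notation}

Section~\ref{sect:model} gives the model, and Section~\ref{sect:duality} proves the main result. Sections~\ref{sect:capacity} and \ref{sect:beam} treat the capacity region and the beamforming problems. Section~\ref{sect:num} evaluates $\kappa$ for common constraints, and Section~\ref{sect:concl} concludes.

Matrices and vectors are set in boldface. We write $(\cdot)^H$ for the conjugate transpose, $|\cdot|$ for the determinant of a matrix, $\succeq$ for the semidefinite order, and $\be_j$ for the $j$th coordinate vector. Statement numbers in \cite{Zhang} refer to its arXiv version.

\section{System Model}\label{sect:model}

The BS has $N_t$ antennas, and each of $K$ users has $N_r$ antennas. User $i$ receives
\[
\mathbf y_i=\bH_i\mathbf x+\mathbf z_i,\qquad \mathbf z_i\sim\mathcal{CN}(\mathbf 0,\sigma_i^2\bI),
\]
where $\bH_i\ne\mathbf 0$ and $\sigma_i>0$ are known at all terminals. A {\it single-antenna user with channel $\bh$} has the one row $\bh^H$. A user that {\it hears} a set of transmit antennas has the rows $\be_j^H$ for $j$ in that set. In both cases any remaining rows of $\bH_i$ are zero.

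Each user has between $1$ and $\min(N_t,N_r)$ streams. Stream $s$ belongs to user $i(s)$ and is sent along a beam $\bw_s\in\mathbb C^{N_t}$, which includes its power. The transmit covariance matrix is $\bQ=\sum_s\bw_s\bw_s^H$.

\subsection{Nonlinear and Linear Strategies}

Let $\mathcal I_s$ be the set of streams that interfere with stream $s$. The {\it nonlinear strategy} uses DPC and successive cancellation in a prescribed order. We number the streams in the reverse of the encoding order, so that $\mathcal I_s=\{1,\dots,s-1\}$. In the {\it linear strategy}, $\mathcal I_s$ contains all streams other than $s$. With $i=i(s)$ and the best receive filter,
\begin{equation}\label{eq:sinr}
\text{SINR}_s=\max_{\bv\ne\mathbf0}\frac{|\bv^H\bH_i\bw_s|^2}{\sigma_i^2\|\bv\|^2+\sum_{s'\in\mathcal I_s}|\bv^H\bH_i\bw_{s'}|^2}.
\end{equation}
The beams {\it meet} a target vector $\bgam$ if $\text{SINR}_s\ge\gamma_s$ for all $s$.

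\subsection{General Convex Transmit Covariance Constraint}

Let $\cA$ be a compact convex set of positive semidefinite matrices, and assume that its subset $\cA_+$ of positive definite matrices is nonempty. The constraint is $\bQ\in\cS$, where
\[
\cS:=\{\bQ\succeq\mathbf0:\phi(\bQ)\le1\},\qquad \phi(\bQ):=\max_{\bA\in\cA}\tr(\bQ\bA).
\]
For $m$ linear constraints $\tr(\bQ\bA_l)\le P_l$, with $\bA_l\succeq\mathbf0$, $P_l>0$ and $\sum_l\bA_l\succ\mathbf0$, the set $\cA$ is the convex hull of the matrices $\bA_l/P_l$. More generally, the separation theorem gives this form to every compact convex set of covariance matrices that contains a positive definite matrix and is closed under decreasing $\bQ$.

\subsection{Objective Functions}

The SINR region $\RB(\cS)$ consists of the target vectors that can be met with $\bQ\in\cS$. Given positive targets $\bgam$, the {\it SINR balancing} problem is to find
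\begin{equation}\label{eq:bal}
\aB:=\max\{\alpha:\alpha\bgam\in\RB(\cS)\}.
\end{equation}
The {\it power balancing} problem asks for the least $c$ with $\bgam\in\RB(c\cS)$.

\section{BC-MAC Duality Under a General Constraint}\label{sect:duality}

\begin{definition}
For $\bA\succ\mathbf0$, the dual MAC has channel matrices $\bH_i^H$ and noise covariance matrix $\bA$. Its beams $\tilde\bw_s\in\mathbb C^{N_r}$ satisfy $\sum_s\sigma_{i(s)}^2\|\tilde\bw_s\|^2\le1$, and stream $s'$ interferes with stream $s$ when $s\in\mathcal I_{s'}$. We denote its SINR region by $\RM(\bA)$, and put
\[
\RM(\cS):=\bigcap_{\bA\in\cA_+}\RM(\bA),\qquad \aM:=\max\{\alpha:\alpha\bgam\in\RM(\cS)\}.
\]
\end{definition}

For linear constraints, $\aM$ is the value sought by the outer minimization over multipliers in \cite[Sec.~V-A]{Zhang}. We use the single-constraint duality of \cite[Prop.~1, Cor.~2]{Zhang} in the following form, valid for both strategies and every $\bA\succ\mathbf0$:
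\begin{equation}\label{eq:D}
\bgam\in\RM(\bA)\iff\text{some BC beams meet $\bgam$ with }\tr(\bQ\bA)\le1.
\end{equation}

\begin{definition}
The number $\kappa=\kappa(\cS)$ is the least $c$ for which some $\bA\in\cA$ satisfies $\bB\preceq c\bA$ for all $\bB\in\cA$.
\end{definition}

The least value exists by compactness. A matrix $\bA^\star$ that attains it is positive definite, and
\begin{equation}\label{eq:sandwich}
\tr(\bQ\bA^\star)\le\phi(\bQ)\le\kappa\tr(\bQ\bA^\star)\quad\text{for all }\bQ\succeq\mathbf0.
\end{equation}
Thus $\kappa$ measures how well one linear constraint can approximate $\cS$. The main result is as follows.

\begin{theorem}\label{thm:main}
Fix $N_t$ and a constraint set $\cS$.
\begin{enumerate}
\item For both strategies and every channel,
\begin{equation}\label{eq:main}
\RB(\cS)\subseteq\RM(\cS)\subseteq\RB(\kappa\cS)\subseteq\kappa\,\RB(\cS).
\end{equation}
In particular, $\aB\le\aM\le\kappa\,\aB$.
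\item For the nonlinear strategy and every $N_r\ge2$, the supremum of $\aM/\aB$ over all numbers of users, channels and targets equals $\kappa$. Consequently, neither $\RB(\kappa\cS)$ nor $\kappa\RB(\cS)$ contains $\RM(\cS)$ for all channels if $\kappa$ is replaced by a smaller number.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first collects properties of $\kappa$, and is proved in Appendix~\ref{app:kappa}.

\begin{Lemma}\label{lem:kappa}
\begin{enumerate}
\item With the maximum taken over all finite families of nonzero vectors,
\begin{equation}\label{eq:kdual}
\kappa=\max\frac{\sum_k\phi(\bu_k\bu_k^H)}{\phi\big(\sum_k\bu_k\bu_k^H\big)}.
\end{equation}
\item We have $\kappa=1$ if and only if $\cS$ can be described by a single linear constraint.
\item Always $\kappa\le N_t$. For $m$ linear constraints,
\begin{equation}\label{eq:sdp}
\kappa=\min\Big\{\sum_l\mu_l:\ \mu_l\ge0,\ \sum_l\mu_l\frac{\bA_l}{P_l}\succeq\frac{\bA_k}{P_k}\ \forall k\Big\}\le m.
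\end{equation}
Separate power constraints on the groups of a partition of the antennas into $M$ groups give $\kappa=M$.
\end{enumerate}
\end{Lemma}

The second lemma shows that a BC can force a choice among prescribed beams. It uses no additional transmit antennas.

\begin{Lemma}\label{lem:gadget}
Let $N_t\ge2$ and $\epsilon>0$, and let $\bu_1,\dots,\bu_M\in\mathbb C^{N_t}$ be nonzero and pairwise non-parallel. There is a sequence of BCs, indexed by $t=1,2,\dots$, with $N_r=2$, one stream per user and positive targets $\bgam^{(t)}$, such that the following hold under the nonlinear strategy.
\begin{enumerate}
\item[(a)] For each $k$, the targets can be met with covariance matrices $\bQ_k^{(t)}$ that converge to $\rho_k\bu_k\bu_k^H$, where $\rho_k\le1+\epsilon$.
\item[(b)] Let $\alpha>0$. If, along a subsequence, $\alpha\bgam^{(t)}$ is met with covariance matrices that converge to $\bQ$, then $\bQ\succeq\alpha\bu_k\bu_k^H$ for some $k$.
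\end{enumerate}
\end{Lemma}

\begin{pf}
{\it Construction.} Put $L=M(N_t-2)+1$. For each $k$, choose a family of $L$ generic vectors in $\bu_k^\perp$. Then any $N_t-1$ of them span $\bu_k^\perp$, and none is orthogonal to any $\bu_l$ with $l\ne k$. List all these vectors as $\bh_1,\dots,\bh_J$, where $J=ML$, and put
\[
d:=J-L,\qquad \nu(\bxi):=\#\{j\in\{1,\dots,J\}:\bh_j^H\bxi\ne0\}.
\]
A nonzero $\bxi$ that is not parallel to $\bu_k$ is orthogonal to at most $N_t-2$ vectors of family $k$. Therefore
\begin{equation}\label{eq:nu}
\nu(\bu_k)=d\ \text{ for all }k,\qquad \nu(\bxi)\ge d+1\ \text{ if $\bxi\neq\mathbf0$ is parallel to no $\bu_k$}.
\end{equation}

Choose $\bh_0$ with $\bh_0^H\bu_k\ne0$ for all $k$. Let $\bg_k$ be a vector of family $k$ plus $\theta\bh_0$, where $\theta>0$. As $\theta\to0$, the number $\bg_l^H\bu_l$ is nonzero and tends to zero, while $\bg_l^H\bu_k$ has a nonzero limit for $k\ne l$. We can thus fix $\theta$ so that all $\bg_l^H\bu_k$ are nonzero and
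\[
\rho_k:=\sum_{l=1}^M\frac{|\bg_l^H\bu_l|^2}{|\bg_l^H\bu_k|^2}\le1+\epsilon\quad\text{for all }k.
\]

The users are listed below, and each sees interference from all users listed before it. Only the testers have two antennas. The number $\eta=\eta(t)\in(0,1]$ is chosen in the proof of (a).
\begin{center}
\begin{tabular}{llll}
\hline
User & Channel & Noise variance & Target\\
\hline
Seed & $\bh_0$ & $t^{-2d-1}$ & $1$\\
Amplifier $j=1,\dots,J$ & $\bh_j$ & $\eta$ & $t^2$\\
Loader $l=1,\dots,M$ & $\bg_l$ & $t|\bg_l^H\bu_l|^2$ & $1/t$\\
Tester $(a,b)$, $1\le a<b\le N_t$ & hears $a$ and $b$ & $\eta$ & $t^{2d+2}$\\
\hline
\end{tabular}
\end{center}
The testers will force the earlier beams to share one direction. The amplifiers make every direction other than the $\bu_k$ too expensive, and the loaders set the power.

{\it Proof of (a).} Fix $k$. The seed, the loaders, and the $d$ amplifiers with $\bh_j^H\bu_k\ne0$ transmit along $\bu_k$. Call the other users {\it quiet}. A quiet amplifier transmits along $\bh_j$. Tester $(a,b)$ transmits along a unit vector $\bn\perp\bu_k$ supported on $\{a,b\}$, and uses the filter $(n_a,n_b)^T$. No quiet user receives interference from a beam parallel to $\bu_k$.

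Choose the powers one after another so that every target holds with equality for these filters. For fixed $t$, the powers are continuous in $\eta\ge0$. At $\eta=0$, induction shows that every quiet user has zero power, so the accumulated covariance matrix always has the form $p\,\bu_k\bu_k^H$. The seed gives $p=t^{-2d-1}/|\bh_0^H\bu_k|^2$. Each of the $d$ amplifiers multiplies $p$ by $1+t^2$, which leaves $p=O(1/t)$. Loader $l$ then replaces $p$ by
\[
(1+1/t)\,p+|\bg_l^H\bu_l|^2/|\bg_l^H\bu_k|^2 .
\]
The final value of $p$ therefore tends to $\rho_k$. Now take $\eta(t)>0$ so small that, for every $k$, the covariance matrix is within $1/t$ of its value at $\eta=0$.

{\it Proof of (b).} The constants below do not depend on $t$. Let $\bR=\bR^{(t)}$ be the covariance matrix of all users except the testers. Let $\lambda_1\ge\lambda_2$ be its two largest eigenvalues, and let $\bxi_t$ be a unit eigenvector for $\lambda_1$. Passing to a subsequence, assume $\bR\to\bR_\infty\preceq\bQ$ and $\bxi_t\to\bxi$. The loaders' targets imply
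\begin{equation}\label{eq:load}
\bg_l^H\bR\bg_l\ge\alpha|\bg_l^H\bu_l|^2\quad\text{for all }l,
\end{equation}
so $\lambda_1$ is bounded away from zero.

Let $\bR_{[ab]}$ be the principal submatrix of $\bR$ on $\{a,b\}$. The SINR of tester $(a,b)$ is at most its power divided by $\lambda_{\min}(\bR_{[ab]})$. All powers are bounded, and hence
\begin{equation}\label{eq:minor}
|\bR_{[ab]}|=O(t^{-2d-2}).
\end{equation}
The sum of these minors is the second elementary symmetric function of the eigenvalues of $\bR$, which is at least $\lambda_1\lambda_2$. Thus $\lambda_2=O(t^{-2d-2})$, and $\bR_\infty$ is a multiple of $\bxi\bxi^H$.

Let $\bX_j\preceq\bR$ be the covariance matrix of the seed and the first $j$ amplifiers, and put $x_j=(\bxi_t^H\bX_j\bxi_t)^{1/2}$. Then $x_0\le x_1\le\dots\le x_J$. The component $\bh'$ of a fixed vector $\bh$ orthogonal to $\bxi_t$ satisfies $\bh'^H\bX_j\bh'\le\lambda_2\|\bh\|^2$. The triangle inequality therefore gives
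\begin{equation}\label{eq:approx}
(\bh^H\bX_j\bh)^{1/2}=|\bh^H\bxi_t|\,x_j+O(t^{-d-1}).
\end{equation}
The seed's target implies $\bh_0^H\bX_0\bh_0\ge\alpha t^{-2d-1}$. So $x_0\ge c_0t^{-d-1/2}$ for some $c_0>0$ and all large $t$, and the error term in \eqref{eq:approx} is $o(x_j)$ for every $j$.

The target of amplifier $j$ implies $\bh_j^H\bX_j\bh_j\ge\alpha t^2\,\bh_j^H\bX_{j-1}\bh_j$. If $\bh_j^H\bxi\ne0$, then \eqref{eq:approx} turns this into $x_j\ge(1-o(1))\sqrt\alpha\,t\,x_{j-1}$. Consequently, for some $c_1>0$,
\[
x_J\ge c_1t^{\nu(\bxi)-d-1/2}.
\]
Since $x_J$ is bounded, $\nu(\bxi)\le d$. By \eqref{eq:nu}, $\bR_\infty=\rho\,\bu_k\bu_k^H$ for some $k$ and $\rho$. Finally, \eqref{eq:load} with $l=k$ gives $\rho\ge\alpha$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{thm:main}]
The first inclusion in \eqref{eq:main} follows from \eqref{eq:D}. If $\bgam\in\RM(\bA^\star)$, then \eqref{eq:D} and \eqref{eq:sandwich} give beams that meet $\bgam$ with $\phi(\bQ)\le\kappa$. This is the second inclusion. Dividing all beams by $\sqrt\kappa$ divides each SINR by at most $\kappa$, which gives the third.

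For part 2, we may assume $\kappa>1$, so that $N_t\ge2$. Fix $c\in(1,\kappa)$ and $\epsilon>0$ with $c(1+\epsilon)<\kappa$. Take a maximizing family in \eqref{eq:kdual}, merge its parallel members, and rescale. This gives pairwise non-parallel vectors $\bu_k$ and probability weights $\tau_k$ with
\[
\phi(\bu_k\bu_k^H)=c,\qquad \phi\Big(\sum_k\tau_k\bu_k\bu_k^H\Big)=c/\kappa .
\]
Apply Lemma~\ref{lem:gadget} to these vectors, adding zero rows if $N_r>2$.

By (a), $\phi(\sum_k\tau_k\bQ_k^{(t)})<1$ for large $t$. For each $\bA\in\cA_+$, some $k$ then has $\tr(\bQ_k^{(t)}\bA)<1$. By \eqref{eq:D}, $\aM\ge1$.

Now suppose that $\aB\ge\alpha>0$ for infinitely many $t$. Since $\cS$ is compact, (b) gives $\bQ\in\cS$ with $\bQ\succeq\alpha\bu_k\bu_k^H$ for some $k$. Hence $\alpha c\le1$. It follows that $\liminf_t\aM/\aB\ge c$, and we let $c\to\kappa$. The last assertion follows because $\RB(c\cS)\subseteq c\RB(\cS)$ for $c\ge1$.
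\end{pf}

\begin{Corollary}\label{cor:iff}
Consider the nonlinear strategy. The equality $\RB(\cS)=\RM(\cS)$ holds for all channels if and only if $N_r=1$ or $\cS$ can be described by a single linear constraint. For $N_r\ge2$, the worst factor over all systems of $m$ linear constraints is $\min(m,N_t)$.
\end{Corollary}

\begin{pf}
For $N_r\ge2$, combine Proposition~\ref{thm:main} with Lemma~\ref{lem:kappa}. For $N_r=1$ we recall the known argument \cite{WES,YuLan}. After a phase rotation of each beam, the beams that meet $\bgam\in\RM(\cS)$ form a closed convex set, on which $\tr(\bQ\bA)$ is convex. The infimum of $\tr(\bQ\bA)$ over this set is at most $1$ on $\cA_+$ by \eqref{eq:D}. It is concave and nonnegative in $\bA$, so it is at most $1$ on $\cA$. The minimax theorem gives beams with $\phi(\bQ)\le1$.
\end{pf}

\begin{Remark}
The second inclusion in \eqref{eq:main} uses only the dual MAC with noise covariance matrix $\bA^\star$, which does not depend on the channel. In the worst case, a search over the multipliers does no better than this fixed choice.
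\end{Remark}

\begin{Remark}
The gap does not depend on degenerate channels. In the above proof $\phi(\sum_k\tau_k\bQ_k^{(t)})<1$, so the beams can be enlarged to meet all targets strictly. The bound $\aM\ge1$ then survives a small change of the channel matrices, and the addition of streams with sufficiently small positive targets. Also, $\aB$ is continuous in the channel matrices and cannot grow when streams are added. The supremum is therefore still $\kappa$ for full-rank channels with $\min(N_t,N_r)$ streams per user, as in \cite{Zhang}.
\end{Remark}

\section{Capacity Region}\label{sect:capacity}

In this section we normalize $\sigma_i^2=1$. Rate targets alone do not remove the gap if the order remains prescribed. Indeed, part (b) of Lemma~\ref{lem:gadget} with $\alpha=1$ still holds if each user has an arbitrary covariance matrix and the rate target $\log(1+\gamma_s)$. The inequalities for single-antenna users are unchanged, and the testers' rates give \eqref{eq:minor} directly. We now show that splitting and reordering the messages removes the gap.

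A {\it layered scheme} is an ordered list of layers, each with a user and a covariance matrix $\bQ_\ell$. Under DPC, a layer $\ell$ of user $i$ has rate
\[
\log\frac{|\bI+\bH_i(\sum_{\ell'\le\ell}\bQ_{\ell'})\bH_i^H|}{|\bI+\bH_i(\sum_{\ell'<\ell}\bQ_{\ell'})\bH_i^H|}.
\]
A user's rate is the sum of the rates of its layers, and $\bQ=\sum_\ell\bQ_\ell$. Let $\mathcal C_{\rm BC}(\cS)$ be the capacity region when the average transmit covariance matrix must lie in $\cS$. Let $\mathcal C_{\rm MAC}(\bA)$ be the capacity region of the dual MAC.

We use two known facts, for $\bA\succ\mathbf0$ \cite{VJG,WSS}, \cite[Cor.~1]{Zhang}. First, the BC with the constraint $\tr(\bQ\bA)\le1$ has capacity region $\mathcal C_{\rm MAC}(\bA)$. Second, fix an order and treat the layers as separate users. Then given layer rates are achievable by DPC with $\tr(\bQ\bA)\le P$ if and only if they are achievable in the dual MAC with total power at most $P$, by successive decoding in the reverse of the encoding order.

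\begin{theorem}\label{thm:cap}
For every $\cS$, we have $\mathcal C_{\rm BC}(\cS)=\bigcap_{\bA\in\cA_+}\mathcal C_{\rm MAC}(\bA)$. Every point of this region is achieved, without time sharing, by a layered scheme with at most $2K-1$ layers and $\bQ\in\cS$.
\end{theorem}

The equality of regions is known in substance \cite{YuLan,Zhang}, and the new assertion is the second one. Its proof combines the rate splitting of Rimoldi and Urbanke \cite{RU} with the uniqueness of the cheapest BC covariance matrix.

\begin{pf}
The inclusion $\subseteq$ follows from the first fact. Fix $\br$ in the intersection. Let $\cT$ be the set of pairs $(\br',\bQ)$, with $\br'\in\mathbb R^K$, such that some scheme with at most $2K-1$ layers has covariance matrix $\bQ$ and rates at least $\br'$. This set is closed. We must find $\bQ\in\cS$ with $(\br,\bQ)\in\cT$.

{\it Step 1: the cheapest scheme.} For $\bA\succ\mathbf0$, let $p_{\bA}(\br')$ be the least value of $\sum_i\tr\tilde\bQ_i$ over $\tilde\bQ_i\succeq\mathbf0$ subject to
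\begin{equation}\label{eq:mac}
\sum_{i\in T}r_i'\le F(T):=\log\Big|\bA+\sum_{i\in T}\bH_i^H\tilde\bQ_i\bH_i\Big|-\log|\bA|\quad\text{for all }T\subseteq\{1,\dots,K\}.
\end{equation}
This function is finite, convex and nondecreasing on $\mathbb R^K$. Also, $p_{\bA}(\br)\le1$ for $\bA\in\cA_+$.

Successive decoding of layers yields rates that satisfy \eqref{eq:mac}, with $\tilde\bQ_i$ the total covariance matrix of user $i$. Conversely, rates that satisfy \eqref{eq:mac} are achieved with at most $2K-1$ layers (Appendix~\ref{app:split}). The second fact therefore gives
\begin{equation}\label{eq:cheap}
p_{\bA}(\br')=\min\{\tr(\bQ\bA):(\br',\bQ)\in\cT\}.
\end{equation}

{\it Step 2: uniqueness.} Let $\bmu\ge\mathbf0$ be a subgradient of $p_{\bA}$ at $\br$. Relabel the users so that $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}:=0$. For $\bB\succ\mathbf0$, equation \eqref{eq:cheap} and the greedy formula for polymatroids \cite{TH} give
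\begin{align*}
G(\bB)&:=\sup_{(\br',\bQ)\in\cT}\big[\bmu^T\br'-\tr(\bQ\bB)\big]\\
&=\max_{\tilde\bQ_i\succeq\mathbf0}\ \sum_{k}(\mu_k-\mu_{k+1})\log\frac{|\bB+\sum_{i\le k}\bH_i^H\tilde\bQ_i\bH_i|}{|\bB|}-\sum_i\tr\tilde\bQ_i .
\end{align*}
The maximizers are bounded, locally uniformly in $\bB$. Since the log-determinant is strictly concave, each partial sum $\sum_{i\le k}\bH_i^H\tilde\bQ_i\bH_i$ with $\mu_k>\mu_{k+1}$ is the same for all maximizers. The gradient of the objective in $\bB$ is thus the same for all of them. By Danskin's theorem \cite{Danskin}, $G$ is differentiable.

Let $\bQ$ attain \eqref{eq:cheap} at $\br'=\br$. Then $G(\bB)\ge\bmu^T\br-\tr(\bQ\bB)$ for all $\bB$, with equality at $\bB=\bA$ by the choice of $\bmu$. Hence $\bQ=-\nabla G(\bA)$. The minimizer is therefore unique, and we denote it by $\bQ(\bA)$.

{\it Step 3: the constraint.} By \eqref{eq:cheap}, uniqueness and Danskin's theorem, $f(\bA):=p_{\bA}(\br)$ is differentiable for $\bA\succ\mathbf0$, with gradient $\bQ(\bA)$. Since $0\le f\le1$ on $\cA_+$, the function $f(\bA)+\epsilon\log|\bA|$ has a maximizer $\bA_\epsilon\in\cA_+$ for every $\epsilon>0$. Its optimality condition is
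\[
\tr\big[(\bB-\bA_\epsilon)\big(\bQ(\bA_\epsilon)+\epsilon\bA_\epsilon^{-1}\big)\big]\le0\quad\text{for all }\bB\in\cA .
\]
It follows that $\phi(\bQ(\bA_\epsilon))\le f(\bA_\epsilon)+\epsilon N_t\le1+\epsilon N_t$. Any limit point $\bQ$ as $\epsilon\to0$ lies in $\cS$ and satisfies $(\br,\bQ)\in\cT$.
\end{pf}

\section{Beamforming Problems}\label{sect:beam}

\subsection{SINR Balancing Problem}

Under one linear constraint there is no duality gap, but we show that problem \eqref{eq:bal} is still intractable. NP-hardness is known for linear transceivers in networks with many separate transmitters \cite{RHL,YFLiu}. Here there is one transmitter, and it uses DPC.

\begin{theorem}\label{thm:np}
Consider the nonlinear strategy with a sum power constraint, $N_r=2$ and one stream per user. Computing $\aB$ is strongly NP-hard. For every fixed $a>0$, it is NP-hard to approximate $\aB$ within a factor $2^{K^a}$.
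\end{theorem}

\begin{pf}
Take a 3-SAT formula with $V$ variables and $C$ clauses, and an integer $F\ge1$. Put
\[
t=721CF^3,\qquad P=5Ct,\qquad \Gamma=72PF^2,\qquad \eta=1/(4V\Gamma t).
\]
The BS has one antenna for each of the $2V$ literals, and the constraint is $\tr\bQ\le P$. There are $K=C+3V$ users, in the following order.
\begin{itemize}
\item Each clause has a single-antenna user whose channel is the indicator vector of its literals, with noise variance $C$ and target $1/C$.
\item Each literal $\ell$ has an amplifier with channel $\be_\ell$, noise variance $\eta$ and target $t$.
\item Each variable has a tester that hears its two literals, with noise variance $\eta$ and target $\Gamma$.
\end{itemize}
We show that $\aB\ge1$ if the formula is satisfiable, and that $\aB<1/F$ otherwise. All numerators and denominators are bounded by a polynomial in $V$, $C$ and $F$, so both assertions follow.

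Suppose that the formula is satisfiable. Serve each clause user from the antenna of one true literal. Such a user raises the accumulated power $p$ to at most $(1+1/C)p+1$, so together they use less than $2C$. Serve each amplifier from its own antenna. The total power is then at most $2C(1+t)+2Vt\eta$, and the antenna of each false literal carries $t\eta$. Serve each tester from the antenna of its false literal, at power $\Gamma(1+t)\eta$. The total is at most $4Ct+1\le P$.

Conversely, suppose that the formula is unsatisfiable and that $\alpha\bgam$ is met within power $P$, where $\alpha=1/F$. Let $\bX$ be the covariance matrix of the clause users. Each clause channel satisfies $\bh^H\bX\bh\ge\alpha$, so each clause contains a literal $\ell$ with $X_{\ell\ell}\ge\alpha/9$. Since the formula is unsatisfiable, both literals of some variable have this property. Call them $1$ and $2$, in the order of their amplifiers.

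Let $\bY$ and $\bZ$ be the accumulated covariance matrices just after these two amplifiers. Then $\bX\preceq\bY\preceq\bZ$, and
\[
Y_{11}\ge\alpha tX_{11},\qquad Z_{22}\ge\alpha tY_{22}.
\]
The tester of this variable supplies a unit vector $\bv$, supported on $\{1,2\}$, with $\bv^H\bZ\bv\le\delta^2:=P/(\alpha\Gamma)=\alpha/72$. By the triangle inequality,
\[
\big||v_1|\sqrt{X_{11}}-|v_2|\sqrt{X_{22}}\big|\le\delta,\qquad \big||v_1|\sqrt{Y_{11}}-|v_2|\sqrt{Y_{22}}\big|\le\delta .
\]
Put $x_j=|v_j|\sqrt{X_{jj}}$. Then $\max(x_1,x_2)\ge\sqrt{\alpha/18}=2\delta$. Hence $x_1,x_2\ge\delta$ and $x_1\ge x_2/2$. Since $\alpha t\ge4$,
\[
|v_2|\sqrt{Y_{22}}\ge(\sqrt{\alpha t}-1)\,x_1\ge\sqrt{\alpha t}\,x_2/4 .
\]
Thus $Y_{22}\ge\alpha tX_{22}/16$, and $Z_{22}\ge\alpha^3t^2/144=721Ct/144>P$. This is a contradiction.
\end{pf}

By \eqref{eq:D}, the same hardness holds for the dual MAC problem.

\subsection{Power Balancing With Linear Precoding}

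Lemma~\ref{lem:gadget} depends on the triangular interference pattern of DPC. For the linear strategy, a different construction handles linearly independent vectors. It is given in Appendix~\ref{app:lin}.

\begin{theorem}\label{thm:lin}
Consider the linear strategy, and suppose that $\RM(\cS)\subseteq\RB(c\cS)$ for all channels with $N_r$ receive antennas. Then $c$ is at least the ratio in \eqref{eq:kdual} for every linearly independent family of at most $N_r$ vectors.
\end{theorem}

\begin{Corollary}
For the linear strategy, the worst power factor over all systems of $m$ linear constraints is $\min(m,N_t)$ whenever $N_r\ge\min(m,N_t)$. For $N_r\ge2$, a finite system of linear constraints has exact duality for all channels if and only if it is equivalent to one linear constraint.
\end{Corollary}

\begin{pf}
For the first assertion, use per-group constraints and one coordinate vector from each group. For the second, only the necessity remains. Normalize $P_l=1$ and remove repeated constraints. For a generic $\bu$, exactly one index $l$ maximizes $\bu^H\bA_l\bu$. If the system is not equivalent to constraint $l$, then some $\bu'$ has $\bu'^H\bA_l\bu'<\phi(\bu'\bu'^H)$. The vectors $\bu$ and $\bu'$ are independent and have no common maximizing index. Their ratio in \eqref{eq:kdual} therefore exceeds $1$.
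\end{pf}

\section{Numerical Examples}\label{sect:num}

We evaluate the exact worst-case factor of Proposition~\ref{thm:main} for the constraints that motivated \cite{Zhang}.

{\it 1) Per-antenna constraints.} Here $\kappa=N_t$. With two transmit antennas, the dual MAC can already overestimate the balanced SINR by $3$~dB.

{\it 2) Sum power $P$ and per-antenna power $P_a$}, with $P_a\le P\le N_tP_a$. The matrix $\bI/P$ shows that $\kappa\le P/P_a$, and the coordinate vectors attain this value in \eqref{eq:kdual}. For the values $P=8$ and $P_a=5$ used in \cite[Sec.~VI-A]{Zhang}, we get $\kappa=1.6$.

{\it 3) Sum power $P$ and an interference constraint $\bh^H\bQ\bh\le P_I$.} Let $N_t\ge2$ and $g:=P\|\bh\|^2/P_I\ge1$. The constraints in \eqref{eq:sdp} reduce to $\mu_1\ge1$, $\mu_2\ge0$ and $\mu_1+g\mu_2\ge g$. Hence $\kappa=2-1/g$.

{\it 4) The nonlinear constraint $Q_{11}^2+Q_{22}^2\le P$}, with $N_t=2$ \cite[Example~1]{Zhang}. The matrix $\bI/\sqrt{2P}$ and the coordinate vectors give $\kappa=\sqrt2$.

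\section{Conclusions}\label{sect:concl}

Under DPC in a prescribed order, SINR duality for multi-antenna users holds within the factor $\kappa(\cS)$, and no smaller factor works for any constraint set. Single linear constraints are thus precisely those for which the duality is always exact. Even for them, the balancing problem is NP-hard. For rates, splitting into $2K-1$ freely ordered layers restores exact duality without time sharing. The optimal factor for a fixed number of users remains open, as does the optimal factor for linear precoding under an arbitrary given constraint set.

\appendices

\section{Proof of Lemma~\ref{lem:kappa}}\label{app:kappa}

Part 1 is the minimax argument behind Pietsch's domination theorem \cite{Pietsch}. Let $\mathcal D$ be the convex hull of the compact set $\{\bu\bu^H:\phi(\bu\bu^H)=1\}$. A matrix $\bA$ satisfies $\bB\preceq c\bA$ for all $\bB\in\cA$ exactly when $\phi(\bu\bu^H)\le c\,\bu^H\bA\bu$ for all $\bu$. Hence
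\[
\frac1\kappa=\max_{\bA\in\cA}\min_{\bQ\in\mathcal D}\tr(\bQ\bA)=\min_{\bQ\in\mathcal D}\phi(\bQ).
\]
The elements of $\mathcal D$ are the sums $\sum_k\bu_k\bu_k^H$ with $\sum_k\phi(\bu_k\bu_k^H)=1$. This proves \eqref{eq:kdual}.

For part 2, if $\kappa=1$, then $\phi$ is linear by \eqref{eq:sandwich}. If $\cS$ is given by one linear constraint, then $\phi$ is linear by homogeneity, and \eqref{eq:kdual} gives $\kappa=1$.

For part 3, we use the argument of Kiefer and Wolfowitz \cite{KW}. Let $\bA$ maximize the determinant over $\cA$. The optimality condition gives $\tr(\bA^{-1}\bB)\le N_t$, and hence $\bB\preceq N_t\bA$, for all $\bB\in\cA$. Formula \eqref{eq:sdp} restates the definition of $\kappa$, and the choice $\mu_l=1$ is feasible. For $M$ groups, take one coordinate vector from each group and scale it to that group's full power. The ratio in \eqref{eq:kdual} is then $M$. \hfill$\blacksquare$

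\section{Rate Splitting in the Dual MAC}\label{app:split}

For completeness, we give the splitting argument of \cite{RU} in the vector case. Write $r(T)=\sum_{i\in T}r_i$, $E=\{1,\dots,K\}$ and $\bG_i=\bH_i^H\tilde\bQ_i\bH_i$. Suppose that $\br$ satisfies \eqref{eq:mac}. Since $F$ is a polymatroid rank function, we may increase $\br$ until $r(E)=F(E)$. We use induction on $K$, the case $K=1$ being trivial.

Form a layer with covariance matrix $\theta\tilde\bQ_1$ and decode it first. Let $F^\theta$ be $F$ with $\bG_1$ replaced by $(1-\theta)\bG_1$. The layer has rate $F(E)-F^\theta(E)$. Subtract this from $r_1$ to obtain $\br^\theta$, so that $r^\theta(E)=F^\theta(E)$. At $\theta=1$,
\[
r_1^1=F(E\setminus\{1\})-r(E\setminus\{1\})\ge0=F^1(\{1\}).
\]
There is therefore a least $\theta\in[0,1]$ at which some nonempty proper subset $T$ has $r^\theta(T)\ge F^\theta(T)$. By continuity, at this $\theta$ all inequalities \eqref{eq:mac} hold for $\br^\theta$ and $F^\theta$, and the one for $T$ is tight.

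For $U\subseteq E\setminus T$, it follows that $r^\theta(U)\le F^\theta(U\cup T)-F^\theta(T)$, with equality for $U=E\setminus T$. We can thus decode the users outside $T$ next, treating those in $T$ as noise, and the users in $T$ last. By induction, the number of layers is at most $1+(2|T|-1)+(2(K-|T|)-1)=2K-1$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{thm:lin}}\label{app:lin}

Let $\bu_1,\dots,\bu_M$ be linearly independent, with $M\le N_r$. It suffices to construct channels with properties (a) and (b) of Lemma~\ref{lem:gadget} for the linear strategy, with $\rho_k=1$ and $\alpha=1$. To see this, let $c'>0$ be smaller than the ratio in \eqref{eq:kdual}. Rescale the vectors so that $\phi(\bu_k\bu_k^H)=c'$ for all $k$. Some convex combination of the $\bu_k\bu_k^H$ then has $\phi<1$. As in the proof of Proposition~\ref{thm:main}, (a) eventually puts the targets in $\RM(\cS)$, and (b) gives $c\ge c'$.

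Complete the vectors to an invertible matrix $\bU$. Replacing each channel $\bH$ by $\bH\bU^{-1}$ and each beam $\bw$ by $\bU\bw$ preserves all SINRs, so we may assume $\bu_k=\be_k$. Describe a target $\gamma$ by its {\it load} $\beta=\gamma/(1+\gamma)$. Under the linear strategy, the target is met exactly when some $\bv\ne\mathbf0$ satisfies
\begin{equation}\label{eq:beta}
|\bv^H\bH\bw_s|^2\ge\beta\big(\sigma^2\|\bv\|^2+\bv^H\bH\bQ\bH^H\bv\big).
\end{equation}
For a parameter $\delta\to0$, take the following users, each with one stream.
\begin{itemize}
\item User $j=1,\dots,N_t$ has channel $\be_j$, noise variance $\delta^3$ and load $1-2\delta$.
\item Each of $M-1$ fillers hears antennas $1,\dots,M$, with noise variance $\delta^3$ and load $2\delta-\delta^2$.
\item User $0$ hears antennas $1,\dots,M$, with noise variance $1$ and load $\delta$.
\end{itemize}

For (a), serve user $j$ from antenna $j$ and user $0$ from antenna $k$. Serve one filler from each of the other antennas among the first $M$. On an antenna with total power $q$, give each stream the power $\beta(q+\sigma^2)$. Solving for $q$ gives $1+(1-2\delta)\delta^2$ on antenna $k$, $(1-\delta^2)\delta$ on a filler's antenna, and $(1-2\delta)\delta^2/2$ elsewhere. Thus $\bQ\to\be_k\be_k^H$.

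For (b), let $\bR$ be the leading $M\times M$ block of $\bQ$, and let $\hat\bw_s$ consist of the first $M$ entries of $\bw_s$. Put $\ell_s=\hat\bw_s^H\bR^{\dagger}\hat\bw_s$, where $\dagger$ denotes the pseudoinverse. Then $\sum_s\ell_s\le M$ and $|\bv^H\hat\bw_s|^2\le\ell_s\,\bv^H\bR\bv$. By \eqref{eq:beta}, $\ell_s\ge\beta_s$ for users $1,\dots,M$ and for the fillers. Hence $\ell_0\le2\delta+(M-1)\delta^2$. Now \eqref{eq:beta} for user $0$ gives
\[
\lambda_{\max}(\bR)\ge\frac{\delta}{\ell_0-\delta}\ge\frac1{1+(M-1)\delta}.
\]
Also, by \eqref{eq:beta} for user $j$, all other streams together put power at most $2\delta Q_{jj}$ on antenna $j$. For $i\ne j$, separate the term of user $i$ in $Q_{ij}$ and apply the Cauchy--Schwarz inequality. This gives $|Q_{ij}|\le2\sqrt{2\delta Q_{ii}Q_{jj}}$. Any limit of $\bQ$ is therefore diagonal, with $Q_{kk}\ge1$ for some $k\le M$. \hfill$\blacksquare$

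\end{document}
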